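# Weighted single-spin asymmetry in the leptoproduction of open charm as a hadronisation-independent measure of the gluon Sivers function

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the transverse single-spin asymmetry in $lp^\uparrow\to D+X$ and in the muons from $D$ decay. In QCD this asymmetry depends on four three-gluon correlators, on charm fragmentation and on the decay, so it does not by itself measure the gluon Sivers function (GSF). We construct a weighted asymmetry that does. At leading order in twist-3 factorisation, the spin-dependent mean transverse momentum of the muons, divided by their mean share of the photon's light-cone momentum and averaged over the two charges, equals the mean transverse momentum of the struck gluon. This is the first moment of the Weizsäcker–Williams GSF. The other correlators, the fragmentation function, the branching ratios and the decay matrix elements all cancel. The weighted asymmetry is the first of a family that is identical for the charm quark, the meson and the muon. We invert this family to obtain the $x$-dependence of the Sivers moment from single-muon spectra. We also derive a sharp positivity bound, and an energy sum rule that makes the gluon term of the Burkardt sum rule observable.

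## I. INTRODUCTION

Transverse single-spin asymmetries (SSAs) are sensitive to the correlation between the spin of a hadron and the transverse motion of its partons, which is described by the Sivers function [1]. In processes with both a hard and a soft scale, this function enters through transverse-momentum-dependent (TMD) factorisation. When only one particle is observed there is a single hard scale, and the appropriate description in QCD is collinear factorisation at twist 3. Such processes are also often treated in the generalised parton model (GPM), where TMD factorisation is assumed [2].

Much less is known about the gluon Sivers function (GSF) than about its quark counterpart [3]. The available information comes from fits to RHIC data [4, 5], from hadron pairs at COMPASS [6] and from heavy-flavour decay electrons at PHENIX [7]. In QCD there are two such functions, the $f$-type (Weizsäcker–Williams) and the $d$-type (dipole) [8]. The first can be measured at the Electron-Ion Collider (EIC) using back-to-back heavy-quark pairs or dijets [9, 10]. This requires both members of the pair to be reconstructed.

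Godbole, Kaushik and Misra [11] proposed a simpler probe, the inclusive process $lp^\uparrow\to D^0+X$ at low photon virtuality. Working in the GPM, they found peak asymmetries of 0.8–13% for the fits of Ref. [4], and about 25% for a saturated Gaussian GSF. They also found numerically that the decay muons retain most of the asymmetry. These results rely on models for the gluon, photon and fragmentation TMDs, and on a constant decay matrix element.

The twist-3 description of open-charm leptoproduction was initiated in Ref. [12] and completed at leading order (LO) in Refs. [13, 14]. It involves four three-gluon functions, $N(x,x)$, $N(x,0)$, $O(x,x)$ and $O(x,0)$, together with their derivatives. Only one combination is the first moment of the $f$-type GSF. Phenomenological studies have therefore modelled the four functions and used a fitted fragmentation function [15]. Comparison with lepton data has also required a simulation of the decays [7].

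In this work we show that these model inputs can be eliminated. A particular weighted integral of the single-muon asymmetry equals the mean transverse momentum of the gluon, Eq. (14). Its value, and that of a whole family of related moments, is unchanged in the steps $c\to D\to\mu$, Eq. (13). This family determines the first moments of both GSFs as functions of $x$, without any input on fragmentation or decay.

Our starting point is the master formula of Koike, Tanaka and Yoshida [14]. The use of transverse-momentum weights is borrowed from semi-inclusive DIS at low transverse momentum [16, 17, 18], where the observed momentum is the intrinsic one. Here it is generated by a hard $2\to2$ scattering, and the weight has the further role of removing the unwanted correlators. The factorisation of Mellin moments in a cascade is standard. A fragmentation-free probe of the quark Sivers effect, based on charge flow, has recently been proposed in Ref. [19]. To our knowledge the sum rules and the inversion given below are new.

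Section II sets out the twist-3 cross-section, and section III describes the correlators and the hadronisation. The results are in section IV. Supporting derivations are collected in the Appendix.

## II. THE TWIST-3 FORMALISM

The proton has momentum $P$ along $+z$ and spin $\uparrow(\downarrow)$ along the $+y$ $(-y)$ axis. The unpolarised lepton has momentum $l$ along $-z$. We neglect the proton mass in the kinematics and write $s=2l\cdot P$. The photon has momentum $q$, virtuality $Q^2$ and inelasticity $y=q\cdot P/l\cdot P$. The scattered lepton is integrated over, with arbitrary cuts on $y$ and $Q^2$ but no cut on its azimuth. This includes the selection $Q^2<1$ GeV$^2$ of Ref. [11].

A final-state particle of momentum $p$ is described by $\zeta=p\cdot P/l\cdot P$ and $\mathbf p_\perp=p_T(\cos\phi,\sin\phi)$. We also use $z=p\cdot P/q\cdot P=\zeta/y$. The SSA is defined by

$$
d\sigma=\tfrac12(d\sigma^\uparrow+d\sigma^\downarrow),\qquad
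d\Delta\sigma=\tfrac12(d\sigma^\uparrow-d\sigma^\downarrow)=A_N\cos\phi\;d\sigma .
\tag{1}
$$

Let $\hat H_{\alpha\beta}(x,\zeta,\mathbf p_\perp)$ be the Born cross-section $d\hat\sigma/d\zeta\,d^2\mathbf p_\perp$ for $lg\to lc\bar c$. The gluon has momentum $xP$ and transverse polarisation indices $\alpha,\beta$. The tensor includes the on-shell delta function of the unobserved antiquark and the integral over the scattered lepton. The unpolarised cross-section is

$$
\frac{d\sigma_c}{d\zeta\, d^2\mathbf p_\perp}=\int dx\;g(x)\,\tfrac12\hat H_{\alpha\alpha},
\tag{2}
$$

where $g(x)$ is the gluon density and repeated transverse indices are summed. The master formula of Ref. [14] gives the complete LO three-gluon contribution to the spin-dependent cross-section. It can be written as

$$
\frac{d\Delta\sigma_c}{d\zeta\, d^2\mathbf p_\perp}
=-\frac{\partial}{\partial p_\perp^i}\int dx\;K_c^{i\alpha\beta}(x)\,\hat H_{\alpha\beta}.
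\tag{3}
$$

The derivative is taken at fixed $\zeta$ with the quark on shell. The tensor $K_c$ is the two-gluon correlator with an insertion of the transverse impulse that the outgoing quark receives from the colour field of the proton. Appendix A states the published formula and converts it to Eq. (3).

The charm mass $m_c$ provides the hard scale, so Eq. (3) is regular down to $p_T=0$ and applies at low $Q^2$. As in Refs. [11, 13], we keep only the direct-photon process.

## III. PARAMETRISATION OF THE CORRELATORS AND OF HADRONISATION

With $\mathbf e$ the unit vector along the $x$ axis, the tensor $K_c$ has two structures,

$$
K_c^{i\alpha\beta}=\tfrac12\kappa_c(x)\,\delta^{\alpha\beta}e^i
+\tfrac12h_c(x)\left(\delta^{i\alpha}e^\beta+\delta^{i\beta}e^\alpha-\delta^{\alpha\beta}e^i\right).
\tag{4}
$$

The second is traceless in $\alpha\beta$ and describes linearly polarised gluons. For the quark and the antiquark,

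$$
\kappa_{c,\bar c}=\tfrac12(\kappa_f\pm\kappa_d),\qquad
h_{c,\bar c}=\frac{2\pi M}{x}\left[\pm O(x,0)-N(x,0)\right],
$$
$$
\kappa_f=\frac{4\pi M}{x}\left[N(x,x)-N(x,0)\right],\qquad
\kappa_d=\frac{4\pi M}{x}\left[O(x,x)+O(x,0)\right],
\tag{5}
$$

where $M$ is the proton mass.

For spin up, the gluon TMD with future-pointing gauge links is $f(x,k_\perp)+\frac12\Delta^Nf(x,k_\perp)\cos\phi_k$. The function $\kappa_f$ is its first moment,

$$
\kappa_f(x)=\frac14\int d^2\mathbf k_\perp\,k_\perp\,\Delta^Nf(x,k_\perp)=-M f_{1T}^{\perp(1)g}(x).
\tag{6}
$$

Thus $\kappa_f/g$ is the mean $k_x$ of gluons with momentum fraction $x$. Up to a sign convention, $\kappa_d$ is the same moment of the $d$-type GSF. These tree-level relations are known [8, 20]. We rederive Eq. (6) in Appendix A to fix its sign and normalisation relative to Eq. (3). No functional form is assumed for $\kappa$ or $h$.

Suppose now that a charm quark of momentum $p$ gives rise to a particle $a$ of momentum $p_a$. Define

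$$
\xi=\frac{p_a\cdot P}{p\cdot P},\qquad \mathbf j=\mathbf p_{a\perp}-\xi\,\mathbf p_\perp .
$$

Our only assumption about hadronisation is that the number density of $a$ has the form

$$
dn_a=d_a(\xi,\mathbf j^2)\,d\xi\,d^2\mathbf j,\qquad
D_a(\xi)\equiv\int d^2\mathbf j\;d_a(\xi,\mathbf j^2),
\tag{7}
$$

with $d_a$ independent of $p$ and of the proton spin. The function $d_a$ is otherwise arbitrary, and may differ between $c$ and $\bar c$.

Equation (7) expresses invariance under the Lorentz transformations that preserve the direction of $P$. It includes the collinear fragmentation of Refs. [13, 14], for which $d_D=D(\xi)\delta^2(\mathbf j)$. It also includes the heavy-quark limit, where the meson keeps the quark's velocity, and any isotropic smearing in $\mathbf j$. The decay requires no further assumption. We show in Appendix B that if Eq. (7) holds for the $D$-meson, it holds for the muon with any decay matrix element.

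## IV. RESULTS

### A. Weighted asymmetry of the charm quark

We first illustrate why $A_N$ at a fixed $p_T$ is not sufficient. For a real photon with $W^2=2q\cdot P$, define

$$
u=z(1-z),\qquad m_T^2=m_c^2+p_T^2,\qquad r=\frac{m_c^2}{m_T^2},\qquad x=\frac{m_T^2}{uW^2}.
$$

After the $x$ integration, the Born tensor [9] is $\delta_{\alpha\beta}F_U+(2\hat p_\alpha\hat p_\beta-\delta_{\alpha\beta})F_L$, with $\hat{\mathbf p}=\mathbf p_\perp/p_T$ and

$$
F_U=\frac{\alpha_{\rm em}\alpha_se_c^2\,x}{m_T^4}\left[1-2u+4ur(1-r)\right],\qquad
F_L=\frac{\alpha_{\rm em}\alpha_se_c^2\,x}{m_T^4}\,4ur(1-r).
$$

Equation (3) then gives

$$
\frac{d\Delta\sigma_c}{dz\,d^2\mathbf p_\perp}
=-\cos\phi\left[\frac{\partial(\kappa_cF_U)}{\partial p_T}
+\frac1{p_T^2}\frac{\partial(p_T^2h_cF_L)}{\partial p_T}\right].
\tag{8}
$$

The second term, whose origin was identified in Ref. [13], is present even if both GSFs vanish. The ratio $F_L/F_U$ reaches $1/3$ at $z=1/2$ and $p_T=m_c$, within the $p_T$ range studied in Ref. [11].

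Integrating Eq. (8) with a weight $\omega(p_T)\cos\phi$ turns the second term into

$$
\pi\int dp_T\,p_T^2\,h_cF_L\,\frac{\partial}{\partial p_T}\!\left(\frac{\omega}{p_T}\right).
$$

This vanishes for every $h_c$ if and only if $\omega\propto p_T$. At fixed $z$, the weight $p_x$ is therefore the only one that removes $h_c$.

For any particle $a$ we accordingly define

$$
S_a(\zeta)=\int d^2\mathbf p_\perp\,p_x\,\frac{d\Delta\sigma_a}{d\zeta\,d^2\mathbf p_\perp},\qquad
U_a(\zeta)=\zeta\int d^2\mathbf p_\perp\,\frac{d\sigma_a}{d\zeta\,d^2\mathbf p_\perp},
$$
$$
R_n^a=\frac{\int d\zeta\,\zeta^{n-1}S_a(\zeta)}{\int d\zeta\,\zeta^{n-1}U_a(\zeta)}
=\frac{\langle\zeta^{n-1}p_TA_N\rangle_a}{2\langle\zeta^n\rangle_a},
\qquad \mathrm{Re}\,n\ge1 .
\tag{9}
$$

The brackets denote averages over the unpolarised spectrum of $a$.

The cancellation of $h_c$ is not special to real photons. Insert Eq. (3) into Eq. (9) and integrate by parts. There is no surface term, since $x<1$ bounds $p_T$. We obtain

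$$
S_c(\zeta)=\int dx\;e^iK_c^{i\alpha\beta}(x)\int d^2\mathbf p_\perp\,\hat H_{\alpha\beta}.
$$

Once the quark and the scattered lepton have both been integrated over azimuth, no transverse vector remains. The symmetric part of the last integral is therefore $\delta_{\alpha\beta}\,d\hat\sigma/d\zeta$, where $d\hat\sigma/d\zeta$ is the unpolarised Born spectrum. Only the trace of Eq. (4) survives:

$$
S_c(\zeta)=\int dx\;\kappa_c(x)\,\frac{d\hat\sigma}{d\zeta},\qquad
U_c(\zeta)=\zeta\int dx\;g(x)\,\frac{d\hat\sigma}{d\zeta}.
\tag{10}
$$

The weighted spin-dependent cross-section is the unpolarised one with $g$ replaced by $\kappa_c$. No approximation has been made for the photon flux or for its transverse momentum.

The light-cone fractions of the two quarks satisfy $z_c+z_{\bar c}=1$, and the Born cross-section is symmetric under $c\leftrightarrow\bar c$. Hence $\langle\zeta\rangle_c=\langle y\rangle/2$, where $\langle y\rangle$ is the mean inelasticity of the charm events. Equations (5) and (10) give

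$$
\langle y\rangle\,R_1^{c,\bar c}=\frac{\int dx\,\hat\sigma(x)\,[\kappa_f(x)\pm\kappa_d(x)]}{\int dx\,\hat\sigma(x)\,g(x)},
\tag{11}
$$

where $\hat\sigma(x)$ is the total Born cross-section within the cuts.

The normalisation can be checked in the GPM, with a collinear real photon and an on-shell gluon. There $\hat s=xW^2$ for any $\mathbf k_\perp$, and momentum conservation gives $\mathbf p_{c\perp}+\mathbf p_{\bar c\perp}=\mathbf k_\perp$. It follows that $\int d\zeta\,(S_c+S_{\bar c})=\int dx\,\hat\sigma\,\kappa_f$, in agreement with Eq. (10).

### B. Weighted asymmetry of the $D$-meson and of its decay muons

A descendant $a$ of the quark has $\zeta_a=\xi\zeta_c$ and $p_{ax}=\xi p_{cx}+j_x$. By Eq. (7), $j_x$ averages to zero at fixed $\xi$. The weights $p_x$ and $\zeta$ in Eq. (9) thus acquire the same factor $\xi$, which cancels the Jacobian $1/\xi$ of the change of variable. We find

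$$
S_a(\zeta)=\int d\xi\,D_a(\xi)\,S_c(\zeta/\xi),\qquad
U_a(\zeta)=\int d\xi\,D_a(\xi)\,U_c(\zeta/\xi).
\tag{12}
$$

The numerator and the denominator of $R_n$ are both multiplied by $\int d\xi\,\xi^nD_a(\xi)$. Since $c$ decays to $\mu^+$ and $\bar c$ to $\mu^-$,

$$
R_n^{\mu^+}=R_n^{D}=R_n^{c},\qquad R_n^{\mu^-}=R_n^{\bar D}=R_n^{\bar c}
\qquad\text{for all }n .
\tag{13}
$$

This replaces the approximate preservation of the asymmetry found in Ref. [11] by an identity. For a given spin-0 meson, the equality of $R_n^\mu$ and $R_n^D$ uses only Lorentz invariance, so it holds for any production mechanism and to all orders.

Combining Eqs. (11) and (13), we arrive at our main result:

$$
\boxed{\;
\frac{\langle y\rangle}{2}\left(R_1^{\mu^+}+R_1^{\mu^-}\right)
=\frac{\int dx\,\hat\sigma(x)\,\kappa_f(x)}{\int dx\,\hat\sigma(x)\,g(x)}
\equiv\langle k_x\rangle_g\;}
\tag{14}
$$

The difference $R_1^{\mu^+}-R_1^{\mu^-}$ gives $\kappa_d$ in the same way. Either muon may be replaced by the corresponding $D$-meson or electron. In a bin of fixed $y$, one has $yR_1=\langle p_TA_N\rangle/2\langle z\rangle$, which contains only measured quantities. Unlike a non-zero $A_N$, a non-zero value of Eq. (14) implies a non-zero $f$-type GSF at this order.

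The mechanism itself can also be tested. At fixed $y$, Eq. (10) is symmetric under $z\to1-z$ for any $\kappa_c$, so that $\int dz\,z\,S_c=\frac12\int dz\,S_c$. Therefore

$$
\frac{R_2^{\mu^\pm}}{R_1^{\mu^\pm}}=\frac1{4\langle z^2\rangle_c}.
\tag{15}
$$

The right-hand side is fixed by the unpolarised gluon density and $m_c$. It involves neither the spin-dependent correlators nor hadronisation.

### C. Reconstruction of the $x$-dependence

The spectrum $U_c$ can be calculated from $g(x)$. Its Mellin moments, multiplied by the measured ratios, are the moments of $S_c$. Hence

$$
S_c(\zeta)=\int\frac{dn}{2\pi i}\;\zeta^{-n}\,R_n^{\mu^+}\int d\zeta'\,\zeta'^{\,n-1}U_c(\zeta'),
\tag{16}
$$

with the contour parallel to the imaginary axis. At the isolated zeros of $\int d\xi\,\xi^nD_\mu$, the ratio $R_n$ is defined by continuity. In effect, the unpolarised muons calibrate the fragmentation and the decay.

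For quasi-real photons at fixed $y$, we regard $S_c$ as a spectrum in $z$. Set $\lambda=1/[z(1-z)]$ and $V=W^2/m_c^2$, and define

$$
\mathcal M(\lambda)=\int_{\lambda/V}^1\frac{dx}{x}\,\kappa_c(x),\qquad
\mathcal M_0(\lambda)=\frac{W^2\,S_c(z)}{\pi\alpha_{\rm em}\alpha_se_c^2\,(\lambda-2)},
$$

where $S_c$ is normalised to unit photon flux. In Appendix C we show that

$$
\mathcal M=\sum_{k=0}^\infty T^k\mathcal M_0,\qquad
(T\mathcal M)(\lambda)=\frac{4\lambda}{\lambda-2}\int_\lambda^V\frac{dv}{v^2}\left(1-\frac{2\lambda}{v}\right)\mathcal M(v),
\tag{17}
$$

and that $\|T^k\|\le2^k/k!$ in the supremum norm at every energy. The Sivers moment follows from $\kappa_c(x)=-\lambda\mathcal M'(\lambda)$ at $\lambda=xV$.

Data at one energy, for both muon charges, thus determine $\kappa_f(x)$ and $\kappa_d(x)$ for all $x>4m_c^2/W^2$. The only inputs are $g(x)$ and $m_c$. The photon flux and $\alpha_s$ cancel between Eq. (16) and $\mathcal M_0$.

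Appendix C also proves that the solution remains unique in two less ideal situations. One is that soft muons are removed by a lower cut on $\zeta$. The other is that $y$ is not measured, in which case we use the Weizsäcker–Williams approximation for the flux.

### D. Estimates for COMPASS and the EIC

At the parton-model level the GSF obeys $|\Delta^Nf|\le2f$ [21]. Equations (6) and (14) then imply

$$
|\langle k_x\rangle_g|\le\tfrac12\langle k_\perp\rangle_g ,
\tag{18}
$$

where $\langle k_\perp\rangle_g$ is the mean magnitude of the gluon's transverse momentum, with the same weight $\hat\sigma(x)$. The bound holds for any shape of the TMDs and is attained for $\Delta^Nf=2f$. For the Gaussian width $\langle k_\perp^2\rangle=0.25$ GeV$^2$ used in Ref. [11], it equals 222 MeV.

The parametrisation used in Refs. [4, 11] is

$$
\Delta^Nf=2\mathcal N_g(x)\,g(x)\,\frac{\sqrt{2e}}{\pi}\sqrt{\frac{1-\rho}{\rho}}\;
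\frac{k_\perp\,e^{-k_\perp^2/\rho\langle k_\perp^2\rangle}}{\langle k_\perp^2\rangle^{3/2}} ,
$$

where $\mathcal N_g\propto x^{\alpha_g}(1-x)^{\beta_g}$ has peak value $N_g$. The Gaussian integral in Eq. (6) gives

$$
\frac{\kappa_f(x)}{g(x)}=\mathcal N_g(x)\sqrt{\frac e2\,\rho^3(1-\rho)\,\langle k_\perp^2\rangle}\;.
\tag{19}
$$

For the saturated GSF of Ref. [11], with $\mathcal N_g=1$ and $\rho=2/3$, the muon observable in Eq. (14) is 183 MeV. This value is the same at COMPASS and at the EIC, and does not depend on the gluon density or on $m_c$. For quarks with $p_T\approx1.3$ GeV it corresponds to $A_N\approx14\%$, within the range found in Ref. [11].

Table I evaluates Eq. (19) for the two fits of Ref. [4]. These are GPM fits, so we use them only as examples of $\kappa_f$.

| | $N_g$ | $\alpha_g$ | $\beta_g$ | $\rho$ | $x=0.01$ | $0.1$ | $0.2$ | $0.3$ | $0.5$ |
|---|---|---|---|---|---|---|---|---|---|
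| SIDIS1 | 0.65 | 2.8 | 2.8 | 0.687 | 0.01 | 6.9 | 35 | 74 | 121 |
| SIDIS2 | 0.05 | 0.8 | 1.4 | 0.576 | 0.9 | 4.8 | 7.1 | 8.1 | 7.6 |

*TABLE I. Fit parameters and the resulting $\kappa_f(x)/g(x)$ in MeV.*

For $m_c=1.5$ GeV, COMPASS ($\sqrt s=17.4$ GeV) is sensitive to $x>0.03$. The EIC ($\sqrt s=140$ GeV) is sensitive to $x>5\times10^{-4}$.

With $\mathcal N_\mu$ muons in a bin of $y$ and proton polarisation $\mathcal P$, the statistical error on Eq. (14) is $\sqrt{\langle p_T^2\rangle/2\mathcal N_\mu}\,/(\mathcal P\langle z\rangle)$. For the illustrative values $\langle p_T^2\rangle^{1/2}=0.7$ GeV, $\langle z\rangle=0.1$, $\mathcal P=0.7$ and $\mathcal N_\mu=10^6$, this is 7 MeV.

### E. An energy sum rule

For real photons, Eq. (14) multiplied by the charm cross-section $\sigma_{c\bar c}(W)$ equals $\int dx\,\kappa_f(x)\,\hat\sigma(xW^2)$. Under an integral over $dW^2/W^2$ this factorises. The partonic cross-section is

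$$
\hat\sigma=\frac{2\pi\alpha_{\rm em}\alpha_se_c^2}{\hat s}
\left[\left(1+w-\frac{w^2}2\right)L-\beta(1+w)\right],
$$

with $w=4m_c^2/\hat s$, $\beta=\sqrt{1-w}$ and $L=\ln[(1+\beta)/(1-\beta)]$.

The integrals over $0<w<1$ of $L$, $wL$, $w^2L$, $\beta$ and $w\beta$ are $2$, $2/3$, $16/45$, $2/3$ and $4/15$. The square bracket therefore integrates to $14/9$. At a fixed scale, and provided $\kappa_f$ is integrable, we obtain

$$
\int\frac{dW^2}{W^2}\,\sigma_{c\bar c}(W)\,\frac{R_1^{\mu^+}+R_1^{\mu^-}}2
=\frac{7\pi}9\,\frac{\alpha_{\rm em}\alpha_se_c^2}{m_c^2}\int_0^1dx\,\kappa_f(x).
\tag{20}
$$

The Burkardt sum rule [22] states that the last integral is minus the corresponding sum over quarks and antiquarks. Equation (20) thus predicts a charm observable from the quark Sivers functions alone.

For $\alpha_s=0.3$ and $m_c=1.5$ GeV the coefficient is $0.41\ \mu$b. The quark fit of Ref. [23] allows between $-10$ and $48$ MeV for the gluon term, which places Eq. (20) between $-4$ and $20$ nb GeV.

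## V. CONCLUSIONS

We have shown that single-inclusive open-charm leptoproduction can measure the first moment of the gluon Sivers function without a model for the TMDs, the fragmentation or the decay. The weight $p_x$ removes the correlators of linearly polarised gluons. Normalising to the light-cone momentum removes fragmentation and decay, and summing over charges removes the $d$-type function. What remains is the mean transverse momentum of the gluon. The higher moments give its $x$-dependence and a test of the twist-3 mechanism.

The equality of the muon and meson moments is exact. Their equality with the quark moments rests on Eq. (7). The identification with the GSF holds at LO in $\alpha_s$ and at twist 3, for direct photons. We have not calculated the next-to-leading-order, resolved-photon or power corrections, the first two of which bring in quark–gluon correlators. The moments also require coverage in $p_T$ at each accepted $\zeta$, so any $p_T$ cut must be corrected for. At this accuracy, a single decay muon gives the same Sivers moment as a fully reconstructed charm pair.

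## VI. APPENDIX

### A. The master formula and the first moment of the GSF

We follow the conventions of Ref. [14], with $D=\partial-ig_sA$, $n^2=0$, $n\cdot P=1$ and $F^{\alpha n}=F^{\alpha\beta}n_\beta$. At the soft-gluon pole the correlators are

$$
\{N,O\}^{\alpha\beta\gamma}=ig_s\int\frac{d\tau}{2\pi}\frac{d\tau'}{2\pi}\,e^{i\tau x}
\langle PS|\{if^{bca},d^{bca}\}F_b^{\beta n}(0)F_c^{\gamma n}(\tau'n)F_a^{\alpha n}(\tau n)|PS\rangle ,
\tag{A1}
$$

with gauge links understood. Their decomposition is

$$
N^{\alpha\beta\gamma}=2iM\left[N(x,x)g^{\alpha\beta}e^\gamma-N(x,0)(g^{\beta\gamma}e^\alpha+g^{\gamma\alpha}e^\beta)\right],
$$
$$
O^{\alpha\beta\gamma}=2iM\left[O(x,x)g^{\alpha\beta}e^\gamma+O(x,0)(g^{\beta\gamma}e^\alpha+g^{\gamma\alpha}e^\beta)\right].
\tag{A2}
$$

Here $e^\gamma=\epsilon^{\gamma PnS}$, and the sign of $\epsilon$ is chosen so that $\mathbf e$ points along $+x$ for spin up.

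Let $S^{(2)}_{\alpha\beta}$ be the Born hard part of Ref. [14], with the photon indices suppressed. Equations (13), (14), (22), (23) and (42)–(44) of that paper give the unpolarised and spin-dependent quark-level tensors as

$$
w=\int\frac{dx}x\,g(x)\left(-\tfrac12g_\perp^{\alpha\beta}\right)\tfrac12S^{(2)}_{\alpha\beta},\qquad
\Delta w=-i\pi\int\frac{dx}{x^2}\,(N+O)^{\alpha\beta\gamma}\,\frac{d}{dp^\gamma}\,\tfrac14S^{(2)}_{\alpha\beta}.
\tag{A3}
$$

The derivative is taken on shell at fixed $p\cdot P$. For the antiquark, $O\to-O$ [13].

These equations are written in the photon–proton frame. The lepton–proton frame is reached by a transformation that preserves the direction of $P$. It shifts $\mathbf p_\perp$ by a vector that is constant at fixed $p\cdot P$, so the derivative is unchanged. The transverse indices change only by terms proportional to $P$, which decouple by gauge invariance. The derivative therefore commutes with the integral over the scattered lepton.

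Absorbing $S^{(2)}/2x$, the lepton tensor and the phase space into $\hat H$ gives Eqs. (2) and (3), with

$$
K_{c,\bar c}^{\gamma\alpha\beta}=\frac{i\pi}{2x}\,(N\pm O)^{\alpha\beta\gamma}.
\tag{A4}
$$

Inserting Eq. (A2), with $g_\perp^{\alpha\beta}=-\delta^{\alpha\beta}$, yields Eqs. (4) and (5).

To obtain Eq. (6), note that weighting the gluon TMD with $k^\gamma$ applies $iD^\gamma$ to $\mathcal W(\infty,\tau)F^{\alpha n}(\tau n)$. Here $\mathcal W$ is the adjoint Wilson line along $n$. From $n\cdot D\,\mathcal W=0$ and $[n\cdot D,iD^\gamma]=-g_sF^{\gamma n}$ we have

$$
iD^\gamma\,\mathcal W(\pm\infty,\tau)F^{\alpha n}
=\mathcal W(\pm\infty,\tau)\,iD^\gamma F^{\alpha n}
-g_s\int_\tau^{\pm\infty}\!d\tau'\,\mathcal W(\pm\infty,\tau')F^{\gamma n}(\tau'n)\,\mathcal W(\tau',\tau)F^{\alpha n}.
$$

The Sivers function changes sign between future- and past-pointing links [24]. Its moment is therefore half the difference of the two cases. The first term cancels in the difference, and the second becomes $-\frac12g_s\int_{-\infty}^\infty d\tau'$.

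Using the adjoint generator $(T^c)_{ba}=if^{bca}$, the normalisation $1/x$ of the TMD, and Eq. (A1), the moment is

$$
\frac{i\pi}x\,N^{\alpha\alpha\gamma}=\frac{4\pi M}x\left[N(x,x)-N(x,0)\right]e^\gamma .
$$

This is Eq. (6). By Eq. (A4), it is also the trace of $K_c+K_{\bar c}$.

### B. Treatment of the decay

For a spin-0 meson, Lorentz invariance requires the inclusive muon distribution to have the form $E_\mu\,dn/d^3\mathbf p_\mu=G(p_\mu\cdot p_D)$. The function $G$ contains all matrix elements and branching ratios. Define $\xi$ and $\mathbf j$ relative to the meson. Then

$$
p_\mu\cdot p_D=\frac{\mathbf j^2+m_\mu^2+\xi^2m_D^2}{2\xi},\qquad
\frac{d^3\mathbf p_\mu}{E_\mu}=\frac{d\xi\,d^2\mathbf j}{\xi}.
$$

The decay therefore has the form of Eq. (7).

Two successive steps of this form give $\xi=\xi_1\xi_2$ and $\mathbf j=\mathbf j_2+\xi_2\mathbf j_1$. The distribution of $\mathbf j$ is again isotropic and independent of the quark momentum. The form is also preserved by sums over hadron species. Equation (12) thus holds for the inclusive muons.

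A charmed baryon may carry a polarisation $\mathbf s$, which affects its weak decay. In the light-front rest frame of the baryon, this adds to $d_\mu$ terms proportional to $s_L$ and $\mathbf j\cdot\mathbf s_\perp$, with coefficients that depend on $\xi$ and $\mathbf j^2$. They contribute terms proportional to $p_xs_L$ and $s_x$ to $S_\mu$, and to $s_L$ to $U_\mu$.

All three are odd under reflection in the $xz$ plane. This reflection leaves the initial state invariant, including the proton spin, and the production process conserves parity. The three terms therefore integrate to zero, and Eq. (13) is unaffected.

### C. Inversion of the weighted spectrum

*Fixed photon energy.* The Born spectrum for a real photon is

$$
\frac{d\hat\sigma}{dz}=\frac{\pi\alpha_{\rm em}\alpha_se_c^2}{xW^2}\left[\lambda-2+4r(1-r)\right]\theta(1-r),
\qquad r=\frac\lambda v,\quad v=xV .
\tag{C1}
$$

Since $\kappa_c\,dx/x=-\mathcal M'(v)\,dv$, Eq. (10) becomes

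$$
(\lambda-2)\,\mathcal M_0(\lambda)=(\lambda-2)\,\mathcal M(\lambda)
-\int_\lambda^Vdv\,\mathcal M'(v)\,\frac{4\lambda}v\left(1-\frac\lambda v\right).
$$

We integrate by parts. The boundary terms vanish, because $\mathcal M(V)=0$ and the last factor is zero at $v=\lambda$. The result is $\mathcal M=\mathcal M_0+T\mathcal M$, with $T$ given by Eq. (17).

For $4\le\lambda\le v$ we have $4\lambda/(\lambda-2)\le8$ and $|1-2\lambda/v|\le1$. The kernel of $T$ is thus bounded by $8/v^2$. The $k$ integrations in $T^k$ are ordered, so

$$
\|T^k\|\le\frac1{k!}\left(\int_4^\infty\frac{8\,dv}{v^2}\right)^k=\frac{2^k}{k!}.
$$

The series in Eq. (17) converges uniformly and is the only bounded solution. An error in $\mathcal M_0$ is amplified in $\mathcal M$ by at most a factor $e^2$.

*A cut on soft muons.* Suppose $S_\mu$ and $U_\mu$ are known only for $\zeta>\zeta_{\min}$. In the variable $\ln\zeta$, Eq. (12) is an ordinary convolution, which we denote by $\otimes$. Titchmarsh's theorem [25] states that the upper end of the support of a convolution is the sum of the upper ends of the supports of its factors.

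Let $\zeta_{\max}$ be the kinematic endpoint of $U_c$, and $\xi_{\max}$ that of $D_\mu$. Suppose that $(D_\mu,S_c)$ and $(\tilde D_\mu,\tilde S_c)$ reproduce the same data.

Equality of $U_\mu$ forces $D_\mu-\tilde D_\mu$ to vanish for $\xi>\zeta_{\min}/\zeta_{\max}$. Then $(D_\mu-\tilde D_\mu)\otimes\tilde S_c$ vanishes above $\zeta_{\min}$. Equality of $S_\mu$ now implies that $D_\mu\otimes(S_c-\tilde S_c)$ also vanishes there. Applying the theorem again gives $S_c=\tilde S_c$ for $\zeta>\zeta_{\min}/\xi_{\max}$.

The inversion above needs only $z\ge1/2$. It is therefore unaffected if $\zeta_{\min}\le y\,\xi_{\max}/2$.

*Unmeasured photon energy.* Let the photon flux $f_\gamma(y)$ be smooth and positive up to the largest accepted value $y_1$. The kernel in Eq. (10) is then

$$
\mathcal K(x,\zeta)=\int_{y_0}^{y_1}\frac{dy}y\,f_\gamma(y)\,
\frac{d\hat\sigma}{dz}\bigg|_{z=\zeta/y,\;W^2=ys},\qquad
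y_0=\frac\zeta{1-m_c^2/(xs\zeta)} .
$$

It is supported on $x\ge x_0=m_c^2/[s\zeta(1-\zeta/y_1)]$. For $\zeta>y_1/2$, $x_0$ increases with $\zeta$ and has a non-zero derivative, so it can replace $\zeta$ as the variable.

On this domain $\mathcal K$ is smooth and vanishes at $x=x_0$. Its slope $\partial_x\mathcal K$ is positive there, because $\partial_xy_0<0$ and Eq. (C1) is positive at $r=1$. Differentiating Eq. (10) twice gives

$$
\frac{d^2S_c}{dx_0^2}=\partial_x\mathcal K\big|_{x=x_0}\,\kappa_c(x_0)
+\int_{x_0}^1dx\,\frac{\partial^2\mathcal K}{\partial x_0^2}\,\kappa_c(x).
$$

This is a Volterra equation of the second kind. Its kernel is bounded on any closed interval above threshold, so iteration gives a unique continuous solution for all $x>4m_c^2/(y_1s)$.
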